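\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newcommand{\qed}{\hfill$\square$\medskip}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\crk}{\operatorname{crk}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\begin{document}
\begin{center}
{\bf\LARGE Bogomolov's inequality for tropical vector bundles\\}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}
This paper extends Bogomolov's inequality to tropical vector bundles on toric surfaces, for arbitrary matroids, and proves an inequality of the same kind in every dimension. The classical theorem of \cite{bog} says that a semistable bundle of rank $r$ on a complex projective surface has non-negative discriminant $\Delta=2rc_2-(r-1)c_1^2$. By Klyachko \cite{kly}, a toric bundle amounts to a vector space with one filtration for each ray of the fan. Khan and Maclagan \cite{khm} and Kaveh and Manon \cite{km} replaced the vector space by a matroid and the filtrations by chains of flats. The resulting tropical bundles have Chern classes and slopes, so one can ask whether the inequality survives. As far as we know this has not been decided. The usual proofs rest on symmetric powers \cite{bog}, on the Frobenius morphism \cite{gie}, \cite{lan}, or on Hermite--Einstein metrics \cite{lub}. They do not carry over, since almost no matroid comes from a vector space \cite{nel} and tensor products of matroids need not exist \cite{lv}.

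The answer depends on how stability is tested. A flat gives a subobject by restriction and a quotient by contraction, and for matroids the two degrees need not add up to the total degree. If stability is tested on quotients, the inequality holds on every smooth projective toric surface, in every rank and for every matroid (Theorem \ref{surface}). All tropicalizations of semistable toric bundles are semistable in this sense. Stability tested on subobjects, as in \cite{khm}, is a weaker condition. It still implies the inequality on $\PP^2$ and in rank two. In rank three it fails to do so on every smooth projective toric surface other than $\PP^2$ and possibly $\PP^1\times\PP^1$ (Theorem \ref{weak}).

We first integrate the submodular inequality and obtain a quadratic inequality for any three filtrations of a matroid. We then apply it along arcs in the fan. This bounds the discriminant from below by a sum of the linear expressions which occur in the stability condition. The argument resembles a Wirtinger inequality with non-linear target, as studied by Gromov \cite{gro} for CAT(0) spaces, but no curvature condition is assumed. For ordinary toric bundles it gives an elementary proof of Bogomolov's inequality over any field, together with an explicit list of candidates for the destabilizing subsheaf. It also shows that stable tropical bundles of bounded discriminant are finite in number up to twist.

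In dimension $n$ we show that semistability with respect to a curve class $\gamma$ implies $\Delta\cdot(\gamma\ast\beta)\geq 0$ for every tropical curve $\beta$, where $\gamma\ast\beta$ is a surface class obtained by sweeping $\gamma$ along $\beta$ (Theorem \ref{main}). This contains the inequality $\Delta\cdot H^{n-2}\geq 0$ on $\PP^n$, $\PP^1\times\PP^{n-1}$ and $(\PP^1)^n$. We do not decide the latter inequality on arbitrary toric varieties of dimension at least three.

\section{Notation and terminology}
\subsection{Filtrations of matroids}
Let $M$ be a loopless matroid of rank $r\geq 1$ on a finite set $S$. We write $\cl$ for its closure operator, $F\vee G=\cl(F\cup G)$ for the join of two flats and $\crk F=r-\rk F$ for the corank. A flat is called proper if it is different from $\emptyset$ and $S$.

\begin{defi}
A filtration $\varphi$ of $M$ is a descending, left continuous family of flats $\varphi(s)$, $s\in\R$, with $\varphi(s)=S$ for $s\ll 0$ and $\varphi(s)=\emptyset$ for $s\gg 0$. Its jumps are the real numbers $a_1,\ldots,a_r$ determined up to order by
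\[\crk\varphi(s)=\#\{k\mid a_k<s\}.\]
We put $\tr\varphi=\sum_k a_k$. The filtration is integral if its jumps are integers.
\end{defi}
For $\lambda>0$ and $c\in\R$ we define $(\lambda\varphi)(s)=\varphi(s/\lambda)$ and $(\varphi+c)(s)=\varphi(s-c)$.

The jumps of two filtrations are matched in a canonical way. This is the Jordan--H\"older correspondence of a semimodular lattice, see \cite{abe}.

\begin{lem}\label{pairs}
For two filtrations $\varphi$ and $\psi$ there is a unique multiset of $r$ points $(a_k,b_k)\in\R^2$ such that
\[\crk(\varphi(s)\vee\psi(t))=\#\{k\mid a_k<s,\ b_k<t\}\]
for all $s,t$. The $a_k$ are the jumps of $\varphi$ and the $b_k$ are the jumps of $\psi$.
\end{lem}
{\it Proof.} Call the left hand side $c(s,t)$. It is a left continuous step function which vanishes for $s\ll 0$ and for $t\ll 0$. For $s<s'$ and $t<t'$, submodularity applied to $\varphi(s)\vee\psi(t')$ and $\varphi(s')\vee\psi(t)$ gives
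\[c(s',t')-c(s,t')-c(s',t)+c(s,t)\geq 0.\]
Hence $c$ is the distribution function of a finite multiset. Taking $t\gg 0$ or $s\gg 0$ gives the remaining assertions.
\qed

In this situation we define
\[(\varphi,\psi)=r\sum_k a_kb_k-\tr\varphi\,\tr\psi.\]
This pairing is symmetric, positively homogeneous in each argument, and unchanged if $\varphi$ is replaced by $\varphi+c$. For $\psi=\varphi$ the multiset consists of the points $(a_k,a_k)$.

If $F$ is a flat, then $\varphi$ induces the filtration $\varphi(s)\cap F$ of the restriction $M|F$ and the filtration $(\varphi(s)\vee F)\setminus F$ of the contraction $M/F$. We denote them by $\varphi|F$ and $\varphi/F$. By submodularity the ranks of these two flats add up to at most $\rk\varphi(s)$. Therefore
\begin{equation}\label{subadd}
\tr(\varphi|F)+\tr(\varphi/F)\leq\tr\varphi.
\end{equation}
Equality holds if $F$ forms a modular pair with each $\varphi(s)$, i.e.\ if these submodular inequalities are all equalities.

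\subsection{Tropical bundles and their stability}
Let $X$ be a smooth projective toric variety of dimension $n\geq 2$, given by a fan $\Sigma$ in $N_\R$ for a lattice $N$. For a ray $\rho$ let $v_\rho$ be its primitive generator and $D_\rho$ its divisor. Let $f_\rho$ be the function on $N_\R$ which is linear on each cone, equals $1$ at $v_\rho$ and vanishes on the other rays. The Chow ring $A^\ast(X)$ is generated by the $D_\rho$. Its relations are generated by the sums $\sum_\rho u(v_\rho)D_\rho$ for $u\in N^\ast$ and by the products of divisors whose rays do not span a cone, see \cite[Section 5.2]{ful}.

The next definition is that of \cite{khm} and \cite{km}. Valuated matroids are also allowed there, but Chern classes and slopes only involve the underlying matroid.

\begin{defi}
A tropical bundle $E$ of rank $r$ on $X$ consists of a matroid $M$ as above and integral filtrations $E^\rho$, one for each ray, with the following property. For each maximal cone $\sigma$ there are a basis $B_\sigma$ of $M$ and elements $u_e\in N^\ast$, $e\in B_\sigma$, such that
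\[E^\rho(s)=\cl\{e\in B_\sigma\mid u_e(v_\rho)\geq s\}\]
for all rays $\rho$ of $\sigma$ and all $s$. A twist of $E$ is obtained by replacing each $E^\rho$ by $E^\rho+c_\rho$ with $c_\rho\in\Z$.
\end{defi}
For any $v\in\sigma$ we define the filtration
\[E^v(s)=\cl\{e\in B_\sigma\mid u_e(v)\geq s\}.\]
It does not depend on $\sigma$ or $B_\sigma$. Indeed, write $v=\sum\lambda_\rho v_\rho$ with $\lambda_\rho>0$, where $\rho$ runs over the rays of the smallest cone containing $v$. On subsets of a basis the closure commutes with intersections. So $E^v(s)$ is the join of all flats $\bigcap_\rho E^\rho(s_\rho)$ with $\sum\lambda_\rho s_\rho\geq s$.

We have $E^{\lambda v}=\lambda E^v$ for $\lambda>0$, and $E^v$ is integral for $v\in N$. If $v$ and $w$ both lie in $\sigma$, the multiset of Lemma \ref{pairs} consists of the points $(u_e(v),u_e(w))$. In this case it follows that
\begin{equation}\label{bilinear}
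(E^v,E^w)=\sum_{\rho,\rho'}(E^\rho,E^{\rho'})f_\rho(v)f_{\rho'}(w).
\end{equation}

The Chern classes of $E$ are the classes of the piecewise polynomials given by the elementary symmetric functions of the $u_e$, see \cite{km} and, for toric bundles, \cite{pay}. Here $f_\rho$ represents $D_\rho$. The discriminant $\Delta(E)=2rc_2(E)-(r-1)c_1(E)^2$ is thus represented by $(\sum_e u_e)^2-r\sum_e u_e^2$, which means
\begin{equation}\label{disc}
\Delta(E)=-\sum_{\rho,\rho'}(E^\rho,E^{\rho'})\,D_\rho D_{\rho'}\in A^2(X).
\end{equation}

We fix an integral curve class $\gamma$ on $X$ such that $d_\rho:=D_\rho\cdot\gamma\geq 0$ for all $\rho$. Note that $\sum_\rho d_\rho v_\rho=0$. If an ample divisor $H$ is given, we take $\gamma=H^{n-1}$, and then all $d_\rho$ are positive. For a flat $F$ put
\[\deg E=\sum_\rho d_\rho\tr E^\rho,\qquad \deg(E|F)=\sum_\rho d_\rho\tr(E^\rho|F),\]
\[\deg(E/F)=\sum_\rho d_\rho\tr(E^\rho/F).\]
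The slope $\mu$ is the degree divided by the rank, which is $r$, $\rk F$ and $\crk F$ respectively.

\begin{defi}
A tropical bundle $E$ is semistable (resp.\ stable) if $\mu(E/F)\geq\mu(E)$ (resp.\ $\mu(E/F)>\mu(E)$) for every proper flat $F$. It is weakly semistable (resp.\ weakly stable) if $\mu(E|F)\leq\mu(E)$ (resp.\ $\mu(E|F)<\mu(E)$) for every proper flat $F$.
\end{defi}
The second notion is the one used in \cite{khm}. By (\ref{subadd}) it follows from the first. We measure the first by the integers
\[\varepsilon(F)=r\deg(E/F)-\crk F\cdot\deg E.\]
They vanish for $F=\emptyset$ and $F=S$, and $E$ is semistable if and only if none of them is negative.

\begin{rem}\label{examples}
\end{rem}
\begin{itemize}
\item Let $\mathcal{E}$ be a toric vector bundle over any field. By \cite{kly} it is given by filtrations of a vector space $V$ which have an adapted basis for each maximal cone. Any finite subset of $V\setminus\{0\}$ containing such bases defines a tropical bundle $E$ with the same Chern classes. The span of a flat $F$ defines a saturated subsheaf of $\mathcal{E}$, and the quotient has degree $\deg(E/F)$. Hence $E$ is semistable whenever $\mathcal{E}$ is slope semistable.
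\item Every connected matroid, representable or not, carries a stable tropical bundle. Let $x_e>0$ be the proportion of bases which contain $e$. Then $\sum_{e\in S}x_e=r$, and connectedness gives $\sum_{e\in F}x_e<\rk F$ for proper flats. Take a polarized toric surface with distinct rays $\rho_e$, $e\in S$. Choose positive integers $a_e$ and $c$ with $a_ed_{\rho_e}=cx_e$. Let $E^{\rho_e}(s)$ be $S$ for $s\leq 0$, $\cl\{e\}$ for $0<s\leq a_e$ and $\emptyset$ afterwards. Let all jumps on the other rays be zero. Then $\mu(E)=c$ and $\deg(E/F)=c\sum_{e\notin F}x_e>c\crk F$.
\end{itemize}

The following lemma connects the pairing with stability.

\begin{lem}\label{degree}
For every integral filtration $\varphi$ of $M$ we have
\[\sum_\rho d_\rho\,(\varphi,E^\rho)=-\sum_{i\in\Z}\varepsilon(\varphi(i)).\]
\end{lem}
{\it Proof.} Let $\psi$ be a filtration and let $(a_k,b_k)$ be the multiset belonging to $\varphi$ and $\psi$. By Lemma \ref{pairs} the jumps of $\psi/\varphi(i)$ are the $b_k$ with $a_k<i$. Thus
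\[r\tr(\psi/\varphi(i))-\crk\varphi(i)\tr\psi=\sum_{k:\,a_k<i}(rb_k-\tr\psi).\]
This vanishes for $i>i_1:=\max_k a_k$. Its sum over all $i\in\Z$ is therefore
\[\sum_k(i_1-a_k)(rb_k-\tr\psi)=-(\varphi,\psi).\]
Now take $\psi=E^\rho$, multiply by $d_\rho$ and sum over $\rho$.
\qed

\section{Quadratic inequalities and arcs}\label{arcs}
We begin with an inequality for three filtrations. If they are adapted to a common basis, it says that the variance of $\varphi+\chi-\psi$ is non-negative. In general there is no such basis, even in a vector space.

\begin{pro}\label{three}
Any three filtrations $\varphi,\psi,\chi$ of a matroid satisfy
\[(\varphi,\varphi)+(\psi,\psi)+(\chi,\chi)+2(\varphi,\chi)-2(\varphi,\psi)-2(\psi,\chi)\geq 0.\]
\end{pro}
{\it Proof.} After adding constants we may assume that the three traces vanish. Regard the jumps of $\varphi,\psi,\chi$ as measures $\nu_1,\nu_2,\nu_3$ of mass $r$ on $\R$. Likewise regard the multisets of Lemma \ref{pairs} as measures $\nu_{12},\nu_{13},\nu_{23}$ on $\R^2$. On $\R^3$, with coordinates $a,b,c$, consider the finitely supported signed measure
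\[\nu=\frac{1}{r}\,(\nu_{12}\otimes\nu_3+\nu_{13}\otimes\nu_2+\nu_{23}\otimes\nu_1)-\frac{2}{r^2}\,\nu_1\otimes\nu_2\otimes\nu_3,\]
where each factor is placed in the coordinates given by its indices. The projections of $\nu$ to the three coordinate planes are $\nu_{12}$, $\nu_{13}$ and $\nu_{23}$. So the expression in the proposition equals $r\int(a+c-b)^2\,d\nu$.

Although $\nu$ need not be positive, we can control this integral. For $s,t\in\R$ put $F=\varphi(s)$, $G=\psi(s+t)$, $L=\chi(t)$ and
\[h(s,t)=\rk(F\vee G)+\rk(G\vee L)-\rk G-\rk(F\vee L).\]
By submodularity the first two terms add up to at least $\rk G+\rk(F\vee G\vee L)$. Hence $h(s,t)\geq 0$.

Let $x,y,z\in\{0,1\}$ be the indicator functions of the conditions $a<s$, $b<s+t$ and $c<t$. Passing to coranks and using Lemma \ref{pairs} we get
\[h(s,t)=\int(y+xz-xy-yz)\,d\nu=\int(y-x)(y-z)\,d\nu.\]
For fixed $(a,b,c)$ the integrand is the indicator function of
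\[\{(s,t)\mid s>a,\ t>c,\ s+t\leq b\}\cup\{(s,t)\mid s\leq a,\ t\leq c,\ s+t>b\}.\]
This set has area $\frac12(a+c-b)^2$. Consequently
\[\int(a+c-b)^2\,d\nu=2\int_{\R^2}h(s,t)\,ds\,dt\geq 0.\]
\qed

From now on we fix a Euclidean inner product $v\cdot w$ on $N_\R$. Let $v,w$ be linearly independent vectors which enclose the angle $\alpha\in(0,\pi)$. We parametrize the arc of unit vectors from $v/|v|$ to $w/|w|$ by the angle $\theta\in[0,\alpha]$. For continuous functions $f,g$ on $N_\R$ which are linear on the cones of some fan, we restrict to this arc and define
\[I_{v,w}(f,g)=|v|\,|w|\sin\alpha\int_0^\alpha(fg-f'g')\,d\theta.\]
If $v,w\neq 0$ are linearly dependent, we put $I_{v,w}(f,g)=0$.

\begin{lem}\label{linear}
If $f$ is linear on the cone spanned by $v,w\neq 0$, then
\[I_{v,w}(f,g)=g(w)\Big(f(v)-\frac{v\cdot w}{|w|^2}f(w)\Big)+g(v)\Big(f(w)-\frac{v\cdot w}{|v|^2}f(v)\Big).\]
\end{lem}
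{\it Proof.} For dependent vectors both brackets vanish. Otherwise we may assume $|v|=|w|=1$ by homogeneity. Along the arc we have $f''=-f$, so the integral equals $f'(0)g(v)-f'(\alpha)g(w)$. It remains to insert $f'(0)\sin\alpha=f(w)-f(v)\cos\alpha$ and $f'(\alpha)\sin\alpha=f(w)\cos\alpha-f(v)$.
\qed

Let $E$ be a tropical bundle. For $v,w\neq 0$ we put
\begin{align*}
J(v,w)&=\sum_{\rho,\rho'}(E^\rho,E^{\rho'})\,I_{v,w}(f_\rho,f_{\rho'}),\\
K(v,w)&=2(E^v,E^w)-(v\cdot w)\left(\frac{(E^v,E^v)}{|v|^2}+\frac{(E^w,E^w)}{|w|^2}\right).
\end{align*}
The number $J(v,w)$ involves all filtrations along the arc, while $K(v,w)$ only involves those at its ends.

\begin{pro}\label{arc}
For all $v,w\neq 0$ we have $J(v,w)\leq K(v,w)$.
\end{pro}
{\it Proof.} Both sides are positively homogeneous in $v$ and in $w$, so let $|v|=|w|=1$. For $w=v$ both sides vanish. For $w=-v$ we have $J(v,w)=0$, and with the multiset $(a_k,b_k)$ of $E^v$ and $E^w$ we find
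\[K(v,w)=r\sum_k(a_k+b_k)^2-\Big(\sum_k(a_k+b_k)\Big)^2\geq 0.\]

Now let $v,w$ be independent. Let $p$ be an inner point of the arc, at angle $\alpha_1$ from $v$ and at angle $\alpha_2$ from $w$, and put $\alpha=\alpha_1+\alpha_2$. We apply Proposition \ref{three} to
\[\varphi=(\sin\alpha_2)E^v,\qquad\psi=(\sin\alpha)E^p,\qquad\chi=(\sin\alpha_1)E^w\]
and divide by $\sin\alpha_1\sin\alpha_2\sin\alpha$. The coefficients of $(E^v,E^v)$, $(E^p,E^p)$ and $(E^w,E^w)$ become
\[\cot\alpha_1-\cot\alpha,\qquad\cot\alpha_1+\cot\alpha_2,\qquad\cot\alpha_2-\cot\alpha.\]
Those of $(E^v,E^w)$, $(E^v,E^p)$ and $(E^p,E^w)$ become $2/\sin\alpha$, $-2/\sin\alpha_1$ and $-2/\sin\alpha_2$. Thus the resulting inequality reads
\begin{equation}\label{super}
\frac{K(v,p)}{\sin\alpha_1}+\frac{K(p,w)}{\sin\alpha_2}\leq\frac{K(v,w)}{\sin\alpha}.
\end{equation}
For $J$ in place of $K$ we have equality in (\ref{super}), because the integral is additive.

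If an arc lies in a single cone of $\Sigma$, then $J=K$ for its end points by (\ref{bilinear}) and Lemma \ref{linear}. Every arc can be cut into finitely many such pieces. The assertion follows from (\ref{super}) by induction on their number.
\qed

\section{The discriminant of semistable tropical bundles}
\subsection{The case of arbitrary dimension}
By a tropical curve $\beta$ we mean a finite family of vectors $w_j\in N\setminus\{0\}$ with real weights $m_j>0$ such that $\sum_j m_jw_j=0$. The $w_j$ need not lie on rays of $\Sigma$.

\begin{lem}\label{class}
For every tropical curve $\beta$ there is a unique linear form $\gamma\ast\beta$ on $A^2(X)_\R$ such that for all rays $\rho,\rho'$
\[D_\rho D_{\rho'}\cdot(\gamma\ast\beta)=\sum_{\tau,j}d_\tau m_j\,I_{v_\tau,w_j}(f_\rho,f_{\rho'}),\]
where $\tau$ runs over the rays of $\Sigma$.
\end{lem}
{\it Proof.} We have to check that the symmetric bilinear form $\sum d_\tau m_jI_{v_\tau,w_j}(f,g)$ vanishes on the relations of degree two. If $\rho$ and $\rho'$ do not span a cone, then on each cone one of $f_\rho$ and $f_{\rho'}$ is zero, so all integrals vanish. Let $f$ be globally linear. In the formula of Lemma \ref{linear} the first summand is linear in $v$ and the second is linear in $w$. They therefore sum to zero, because $\sum d_\tau v_\tau=0$ and $\sum m_jw_j=0$.
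\qed

We come to the main estimate.

\begin{thm}\label{main}
Let $E$ be a tropical bundle on $X$ and let $\beta=(w_j,m_j)$ be a tropical curve. Then
\[\Delta(E)\cdot(\gamma\ast\beta)\geq 2\sum_j m_j\sum_{i\in\Z}\varepsilon(E^{w_j}(i)).\]
In particular, if $E$ is semistable with respect to $\gamma$, then $\Delta(E)\cdot(\gamma\ast\beta)\geq 0$ for every $\beta$.
\end{thm}
{\it Proof.} By (\ref{disc}) and Proposition \ref{arc} we have
\[-\Delta(E)\cdot(\gamma\ast\beta)=\sum_{\tau,j}d_\tau m_jJ(v_\tau,w_j)\leq\sum_{\tau,j}d_\tau m_jK(v_\tau,w_j).\]
In the last sum the terms $(v_\tau\cdot w_j)(E^\tau,E^\tau)/|v_\tau|^2$ cancel on summing over $j$. The terms $(v_\tau\cdot w_j)(E^{w_j},E^{w_j})/|w_j|^2$ cancel on summing over $\tau$. By Lemma \ref{degree}, what remains is
\[2\sum_j m_j\sum_\tau d_\tau\,(E^{w_j},E^\tau)=-2\sum_j m_j\sum_{i\in\Z}\varepsilon(E^{w_j}(i)).\]
\qed

\begin{cor}\label{products}
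Let $X$ be $\PP^n$, $\PP^1\times\PP^{n-1}$ or $(\PP^1)^n$ and let $H$ be ample. Every semistable tropical bundle $E$ on $X$ satisfies $\Delta(E)\cdot H^{n-2}\geq 0$.
\end{cor}
{\it Proof.} Write $X=\prod_k\PP^{n_k}$ with hyperplane classes $H_k$, and put $d_k=H_k\cdot H^{n-1}$. The multinomial formula gives
\[H_kH_l\cdot H^{n-2}=\frac{n}{(n-1)H^n}\Big(1-\frac{\delta_{kl}}{n_k}\Big)d_kd_l.\]
Let $\beta$ consist of all $v_\rho$, with weight $x_kd_k$ on the rays of the $k$-th factor, where $x_k>0$. Two distinct rays of $\Sigma$ either span a cone or are opposite. If $\rho\neq\rho'$ span a cone, only the arc between them contributes to $D_\rho D_{\rho'}\cdot(\gamma\ast\beta)$, and $I_{v_\rho,v_{\rho'}}(f_\rho,f_{\rho'})=1$ by Lemma \ref{linear}. Hence
\[H_kH_l\cdot(\gamma\ast\beta)=(x_k+x_l)d_kd_l,\]
except when $k=l$ and $n_k=1$, in which case $H_k^2=0$. So $\gamma\ast\beta$ is a positive multiple of $H^{n-2}$ provided that $x_k+x_l=1$ for $k\neq l$ and $2x_k=1-1/n_k$ for $n_k\geq 2$. For each of the listed varieties these equations have a positive solution.
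\qed

\begin{rem}
\end{rem}
\begin{itemize}
\item Equality occurs in Theorem \ref{main}. Take $X=\PP^2$, the class $\gamma$ of a line, and the curve $\beta$ formed by the three $v_\rho$ with weight one. Then $\gamma\ast\beta$ is twice the degree map. The tangent bundle has $\Delta=3$, and each of its three filtrations contains a proper flat for exactly one integer $i$, with $\varepsilon=1$.
\end{itemize}

\subsection{The case of surfaces}
Let $n=2$ and let $H$ be ample. We identify $A^2(X)$ with $\Z$. Then $\gamma\ast\beta$ is multiplication by a number, which we denote by the same symbol. Determinants are taken with respect to a basis of $N$.

\begin{lem}\label{positive}
For every non-empty tropical curve $\beta$ we have $\gamma\ast\beta>0$. If $\beta$ consists of $w$ and $-w$, both with weight one, then
\[\gamma\ast\beta=b(w):=\frac12\sum_\rho d_\rho\,|\det(w,v_\rho)|.\]
\end{lem}
{\it Proof.} Choose a smooth refinement of $\Sigma$ in which every $w_j$ lies on a ray, and give the new rays the weight $d_\tau=0$. Pulling back a divisor does not change its piecewise linear function, so we may compute $\gamma\ast\beta$ on the refinement.

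Let $\sigma$ be any maximal cone of the refinement, with rays $\rho$ and $\rho'$. Then $D_\rho D_{\rho'}$ is the class of a point. Let $v_\tau$ and $w_j$ be independent. By Lemma \ref{linear}, $I_{v_\tau,w_j}(f_\rho,f_{\rho'})$ equals $|\det(v_\tau,w_j)|$ if $\sigma$ lies in the cone spanned by $v_\tau$ and $w_j$, and it vanishes otherwise. Thus
\[\gamma\ast\beta=\sum_{\tau,j:\ \sigma\subseteq\mathrm{cone}(v_\tau,w_j)}d_\tau m_j\,|\det(v_\tau,w_j)|.\]
Some ray of $\Sigma$ is independent of $w_1$. Choosing $\sigma$ inside the cone they span shows that the sum is positive.

For the second assertion take the cone $\sigma$ adjacent to $w$ on the side where $\det(w,\cdot)>0$. The sum becomes $\sum d_\tau\det(w,v_\tau)$, taken over the rays on this side. It equals $b(w)$ because $\sum_\tau d_\tau v_\tau=0$.
\qed

Combining this with Theorem \ref{main} we obtain Bogomolov's inequality.

\begin{thm}\label{surface}
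Let $E$ be a tropical bundle on a smooth projective toric surface with ample divisor $H$. For every $w\in N\setminus\{0\}$ we have
\[\Delta(E)\geq\frac{2}{b(w)}\sum_{i\in\Z}\big(\varepsilon(E^w(i))+\varepsilon(E^{-w}(i))\big).\]
In particular, if $E$ is semistable, then
\[2rc_2(E)-(r-1)c_1(E)^2\geq 0.\]
\end{thm}
By Remark \ref{examples} this applies to a toric vector bundle $\mathcal{E}$ on a toric surface over any field. If $\Delta(\mathcal{E})<0$, then for every polarization and every $w$ one of the subspaces spanned by the flats $E^{\pm w}(i)$ defines a destabilizing subsheaf.

\begin{cor}
Fix a polarized smooth projective toric surface, a matroid $M$ and a number $\Delta_0$. Up to twist there are only finitely many stable tropical bundles $E$ with matroid $M$ and $\Delta(E)\leq\Delta_0$. A stable tropical bundle with $\Delta(E)=0$ has rank one.
\end{cor}
{\it Proof.} Let $\ell_\rho$ be the number of integers $i$ for which $E^\rho(i)$ is proper. Stability gives $\varepsilon(F)\geq 1$ for proper flats. We apply Theorem \ref{main} to the curve $\beta=(v_\rho,d_\rho)$ and get
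\[(\gamma\ast\beta)\,\Delta(E)\geq 2\sum_\rho d_\rho\ell_\rho.\]
So the $\ell_\rho$ are bounded in terms of $\Delta_0$. Since $M$ has finitely many flats, this leaves finitely many filtrations up to shifts.

If $\Delta(E)=0$, all $\ell_\rho$ vanish. Then $\mu(E/F)=\mu(E)$ for every proper flat $F$. Stability forces that there is no proper flat, so $r=1$.
\qed

\subsection{The case of weak stability}
Finally we test stability on restrictions instead of contractions.

\begin{thm}\label{weak}
Let $X$ be a smooth projective toric variety.
\begin{enumerate}
\item Let $H$ be ample and let $E$ be weakly semistable. If $X=\PP^n$, or if $X$ is a surface and $r\leq 2$, then $\Delta(E)\cdot H^{n-2}\geq 0$.
\item If $X$ is a surface other than $\PP^2$ and $\PP^1\times\PP^1$, there are an ample divisor $H$ and a weakly stable tropical bundle $E$ of rank three on $X$ with $\Delta(E)<0$.
\end{enumerate}
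\end{thm}
{\it Proof.} In rank at most two any two flats form a modular pair. So (\ref{subadd}) is an equality, $E$ is semistable, and Theorem \ref{surface} applies.

On $\PP^n$ any two rays lie in a common maximal cone. Hence $F=E^\rho(i)$ and $E^{\rho'}(s)$ are spanned by subsets of one basis and form a modular pair. For these flats $F$ equality in (\ref{subadd}) gives
\[\varepsilon(F)=\rk F\cdot\deg E-r\deg(E|F)\geq 0.\]
These are the only flats which occur when Theorem \ref{main} is applied to the curve $\beta$ from the proof of Corollary \ref{products}. This proves the first part.

For the second part we start with the Hirzebruch surface $\mathbb{F}_a$, $a\geq 1$. Its rays are generated by
\[v_1=(1,0),\quad v_2=(0,1),\quad v_3=(-1,a),\quad v_4=(0,-1).\]
We have $D_2^2=-a$, $D_4^2=a$ and $D_2D_4=0$. The ample divisor $H=D_4+4aD_1$ has $d_2=4a$ and $d_4=5a$. Let $M$ be the uniform matroid of rank three on $S=\{1,2,3,4\}$. Let all four filtrations equal $S$ for $s\leq 0$, put
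\[E^4(s)=\{1,2\}\ \text{ for }0<s\leq 3,\qquad E^2(s)=\{3,4\}\ \text{ for }0<s\leq 2,\]
and let all remaining terms be empty. Each maximal cone carries only one filtration with a proper flat, so $E$ is a tropical bundle.

We find $(E^4,E^4)=18$ and $(E^2,E^2)=8$. By (\ref{disc}),
\[\Delta(E)=-18a+8a=-10a<0.\]
Moreover $\deg E=6d_4+4d_2=46a$, so that $\mu(E)=46a/3$. The restrictions to $\{1\}$, $\{2\}$ and $\{1,2\}$ have slope $15a$. Those to $\{3\}$, $\{4\}$ and $\{3,4\}$ have slope $8a$. The restrictions to the other four proper flats have slope $23a/2$. Thus $E$ is weakly stable.

Every smooth projective toric surface other than $\PP^2$ is an iterated toric blow-up of a Hirzebruch surface, see \cite[Section 2.5]{ful}. The blow-up of $\mathbb{F}_0$ in a fixed point is also a blow-up of $\mathbb{F}_1$. So $X$ has a birational toric morphism $\pi$ to some $\mathbb{F}_a$ with $a\geq 1$. The filtrations $E^{v_\rho}$, where $\rho$ runs over the rays of $X$, form a tropical bundle $\pi^\ast E$. By (\ref{bilinear}) and (\ref{disc}) its discriminant is again $-10a$.

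Let $H'$ be ample on $X$ and take the polarization $k\pi^\ast H+H'$. The degree of $\pi^\ast E$, and that of each of its restrictions, is $k$ times the corresponding degree on $\mathbb{F}_a$ plus a constant. There are only finitely many flats, so $\pi^\ast E$ is weakly stable for $k\gg 0$.
\qed

We do not know whether weak semistability implies $\Delta\geq 0$ on $\PP^1\times\PP^1$ in rank at least three.

\begin{thebibliography}{99}
\bibitem{abe} Abels, H.: The gallery distance of flags. Order 8 (1991), 77--92.
\bibitem{bog} Bogomolov, F.A.: Holomorphic tensors and vector bundles on projective varieties. Math. USSR-Izv. 13 (1979), 499--555.
\bibitem{ful} Fulton, W.: Introduction to toric varieties. Annals of Mathematics Studies 131, Princeton University Press, 1993.
\bibitem{gie} Gieseker, D.: On a theorem of Bogomolov on Chern classes of stable bundles. Amer. J. Math. 101 (1979), 77--85.
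\bibitem{gro} Gromov, M.: CAT($\kappa$)-spaces: construction and concentration. Zap. Nauchn. Sem. POMI 280 (2001), 101--140.
\bibitem{km} Kaveh, K., Manon, C.: Tropical vector bundles and matroids. arXiv:2405.03576.
\bibitem{khm} Khan, B., Maclagan, D.: Tropical vector bundles. arXiv:2405.03505.
\bibitem{kly} Klyachko, A.A.: Equivariant bundles on toral varieties. Math. USSR-Izv. 35 (1990), 337--375.
\bibitem{lan} Langer, A.: Semistable sheaves in positive characteristic. Ann. of Math. 159 (2004), 251--276.
\bibitem{lv} Las Vergnas, M.: On products of matroids. Discrete Math. 36 (1981), 49--55.
\bibitem{lub} L\"ubke, M.: Chernklassen von Hermite-Einstein-Vektorb\"undeln. Math. Ann. 260 (1982), 133--141.
\bibitem{nel} Nelson, P.: Almost all matroids are nonrepresentable. Bull. Lond. Math. Soc. 50 (2018), 245--248.
\bibitem{pay} Payne, S.: Moduli of toric vector bundles. Compos. Math. 144 (2008), 1199--1213.
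\end{thebibliography}
\end{document}
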